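\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\O{\Omega}
\def\uu{{\bf u}}
\def\vv{{\bf v}}
\def\ww{{\bf w}}
\def\ve{\varepsilon}
\def\B{{\mathcal B}}
\def\one{{\bf 1}}
\def\dv{\operatorname{div}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title[Sharp bounds for right inverses of the divergence]
{Sharp bounds for Bogovskii's operator and for the divergence equation in star-shaped domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\O\subset\R^n$ have diameter $R$ and be star-shaped with respect to a ball of radius $\rho$. For all $n\ge2$ and $1<p<\infty$ we determine, up to factors independent of the domain, how large the norm of Bogovskii's operator from $L^p_0(\O)$ to $W^{1,p}_0(\O)^n$ can be in terms of $R$, $\rho$ and $|\O|$. For $p=2$ the answer is
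$$
\frac R\rho\Big(\frac{|\O|}{R\rho^{n-1}}\Big)^{\frac{n-2}{2(n-1)}},
$$
which improves an estimate of Dur\'an by a logarithm and, if $n\ge3$, by a power of $R/\rho$.

We solve the same problem for the best constant in the divergence equation. The two answers agree except when $p=n/(n-1)$ and $n\ge3$, where Bogovskii's operator loses exactly the power $\frac12-\frac1n$ of a logarithm. Sharp bounds for the constants in the Korn and improved Poincar\'e inequalities are obtained as applications.
\end{abstract}
\maketitle

\section{Introduction}

Let $\O\subset\R^n$, $n\ge2$, be a bounded domain and $1<p<\infty$. We write $p'=p/(p-1)$ and $n'=n/(n-1)$, and $L^p_0(\O)$ stands for the functions of $L^p(\O)$ with zero integral. Call $C_{div,p}(\O)$ the least constant such that, for every $f\in L^p_0(\O)$, some $\uu\in W^{1,p}_0(\O)^n$ satisfies
\begin{equation}\label{div}
\dv\uu=f,\qquad \|D\uu\|_{L^p(\O)}\le C_{div,p}(\O)\|f\|_{L^p(\O)}.
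\end{equation}
For $p=2$ this is the reciprocal of the inf-sup constant of the Stokes problem.

Throughout the paper $\O$ has diameter $R$ and is star-shaped with respect to the ball $B=B(0,\rho)\subset\O$, that is, it contains every segment joining a point of $B$ to a point of $\O$. Fix $\omega_0\in C_0^\infty(B(0,1))$ with integral one and put $\omega(x)=\rho^{-n}\omega_0(x/\rho)$. Bogovskii \cite{B} showed that
\begin{equation}\label{bog}
\B f(x)=\int_0^1\int_\O\frac{x-y}{t}\,\omega\Big(y+\frac{x-y}{t}\Big)f(y)\,dy\,\frac{dt}{t^n}
\end{equation}
belongs to $W_0^{1,p}(\O)^n$ and has divergence $f$ whenever $f\in L^p_0(\O)$. Thus $C_{div,p}(\O)\le\|\B\|_p$, where $\|\B\|_p$ denotes the norm of $f\mapsto D\B f$ from $L^p_0(\O)$ to $L^p(\O)^{n\times n}$.

The bound $\|\B\|_p\le C(R/\rho)^{n+1}$ can be found in Galdi's book \cite[Lemma III.3.1]{G}. For $p=2$ it was improved by Dur\'an \cite{D} to
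\begin{equation}\label{duran}
\|\B\|_2\le C\,\frac R\rho\Big(\frac{|\O|}{|B|}\Big)^{\frac{n-2}{2(n-1)}}
\Big(\log\frac{|\O|}{|B|}\Big)^{\frac{n}{2(n-1)}}
\end{equation}
for large $|\O|/|B|$. His method has been extended to differential forms by Guzm\'an and Salgado \cite{GS} and to higher derivatives by Botti and Mascotto \cite{BM}.

Another line of work, started by Horgan and Payne \cite{HP}, estimates $C_{div,2}$ through conjugate harmonic functions. In this way Costabel and Dauge \cite{CD} proved that $C_{div,2}(\O)\le CR/\rho$ in the plane. Payne \cite{P} treated $n=3$, and Zsupp\'an \cite{Z} obtained $C_{div,2}(\O)\le C(1+Q)(R/\rho)^{n/2}$ in any dimension. Here $Q$ is the Lipschitz constant of the logarithm of the radial function of $\O$, which can be of order $R/\rho$. See \cite{GGS} for a recent account of the literature. To our knowledge, sharp estimates have been available only for $C_{div,2}$ in the plane.

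Our purpose is to find the sharp estimates, for both $\|\B\|_p$ and $C_{div,p}$, in all dimensions and for all exponents. They involve the normalized mean cross section
$$
\sigma=\frac{|\O|}{R\rho^{n-1}}.
$$
Since $\O$ lies in $B(0,R)$ and contains a cone of height $R/2$ over a disc of radius $\rho$,
\begin{equation}\label{range}
R/\rho\ge2,\qquad c_n\le\sigma\le C_n(R/\rho)^{n-1}.
\end{equation}
Define
$$
\Lambda_p(\O)=\frac R\rho\quad\mbox{if } p\le n',\qquad\qquad
\Lambda_p(\O)=\frac R\rho\,\sigma^{1-n'/p}\quad\mbox{if } p\ge n'.
$$
We prove three things. First (Theorem \ref{thmB}),
\begin{equation}\label{mainB}
\|\B\|_p\le C\Lambda_p(\O)\quad\mbox{if }p\ne n',\qquad
\|\B\|_{n'}\le C\,\frac R\rho\,\big(\log(2+\sigma)\big)^{\frac12-\frac1n}.
\end{equation}
Second (Theorem \ref{thmC}), there is no exceptional exponent for the best constant:
\begin{equation}\label{mainC}
C_{div,p}(\O)\le C\Lambda_p(\O)\qquad\mbox{for all }1<p<\infty.
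\end{equation}
Third (Lemma \ref{example} and Theorem \ref{thmlog}), each of these bounds, including the logarithmic one, is attained up to a constant factor over the whole range (\ref{range}) of the two parameters.

For $p=2$, (\ref{mainB}) says that in (\ref{duran}) the logarithm can be deleted and $|\O|/|B|$ can be divided by $R/\rho$. In terms of $R/\rho$ alone, the largest possible order of $C_{div,p}(\O)$ is
$$
(R/\rho)^{\max\{1,\,n/p'\}}.
$$
For example, if $n=3$ and $p=2$ the right order is $(R/\rho)^{3/2}$, while (\ref{duran}) gives $(R/\rho)^{7/4}(\log(R/\rho))^{3/4}$.

Section \ref{s2} deals with the singular part of $D\B$. Section \ref{s3} contains the basic example and the proof of (\ref{mainB}), and so it completes the case $p=2$. Section \ref{s4} is devoted to the exponent $p=n'$. The Korn and improved Poincar\'e inequalities are treated in Sections \ref{s5} and \ref{s6}.

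\section{The singular part of the operator}\label{s2}

All our statements are invariant under dilations, so from now on $\rho=1$. The positive constants $C$ and $c$ depend only on $n$, $p$ and the fixed smooth functions involved ($\omega_0$ or $\varphi$), and $X\sim Y$ means $cY\le X\le CY$. Functions on $\O$ are extended by zero, and norms and integrals without a domain are taken over the whole space. We put $\jp y=\max\{1,|y|\}$, so that $\jp y\le R$ in $\O$.

For $t>0$ let $g_t(x)=t^{-n}g(x/t)$. Then $\|g_t\|_{L^p}=t^{-n/p'}\|g\|_{L^p}$ and $(g*h)_t=g_t*h_t$. Given $\varphi\in C_0^\infty(B)$ and $0<t<1$ we define
$$
P_t^\varphi f(x)=\varphi_t*f_{1-t}(x)=t^{-n}\int\varphi\Big(y+\frac{x-y}t\Big)f(y)\,dy.
$$
A change of variables and Young's inequality give
\begin{equation}\label{adjoint}
\int g\,P_t^\varphi f=\iint g((1-t)y+tz)\,\varphi(z)f(y)\,dz\,dy,
\end{equation}
\begin{equation}\label{young}
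\|P^\varphi_tf\|_{L^p}\le(1-t)^{-n/p'}\|\varphi\|_{L^1}\|f\|_{L^p}.
\end{equation}
The last inequality holds also for $p=1$, so the integrals in $t$ below converge in $L^1$ if $f\in L^1$.

We use the decomposition of \cite{D}. The components of $\B f$ are
$$
(\B f)_k=\int_0^1\big(P_t^{x_k\omega}f-P_t^\omega(y_kf)\big)\,dt.
$$
Write $\B=\B_1+\B_2$, where $\B_1$ corresponds to $t<1/2$ and $\B_2$ to $t>1/2$. Then, in the sense of distributions,
\begin{equation}\label{split}
\partial_j(\B_if)_k=T_i^{x_k\omega}f-T_i^\omega(y_kf),\qquad i=1,2,
\end{equation}
where, with $\psi=\partial_j\varphi$,
$$
T_1^\varphi f=\partial_j\int_0^{1/2}P_t^\varphi f\,dt,\qquad
T_2^\varphi f=\int_{1/2}^1P_t^\psi f\,\frac{dt}t.
$$

Dur\'an proved with the Fourier transform that $T_1^\varphi$ is bounded in $L^2(\R^n)$. To reach all $p$ with a constant independent of the support of $f$, we show that $T_1^\varphi$ comes from a convolution in one more variable. For $(x,\lambda)\in\R^{n+1}$ define
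$$
K(x,\lambda)=\varphi_\lambda(x)\,\one_{\{\lambda>0\}},\qquad
\widetilde f(x,\lambda)=f_\lambda(x)\,\one_{\{1/2<\lambda<2\}}.
$$

\begin{lemma}\label{lift}
If $f\in L^1(\R^n)$, $1<\lambda<2$ and $b=1-\frac1{2\lambda}$, then
$$
(K*\widetilde f)(\cdot,\lambda)=\lambda\Big(\int_0^bP_t^\varphi f\,dt\Big)_\lambda .
$$
\end{lemma}

\begin{proof}
The left hand side is $\int_0^{\lambda-1/2}\varphi_\tau*f_{\lambda-\tau}\,d\tau$. Substitute $\tau=\lambda t$ and use that $\varphi_{\lambda t}*f_{\lambda(1-t)}=(P_t^\varphi f)_\lambda$.
\end{proof}

We need the classical Calder\'on--Zygmund inequality for convolutions (\cite{CZ}, \cite[Chapter II]{S1}) in the following form. If $K\in C^\infty(\R^N\setminus\{0\})$ is homogeneous of degree $1-N$ and $1<p<\infty$, then $\|\nabla(K*F)\|_{L^p}\le C_{K,p}\|F\|_{L^p}$ for all compactly supported $F\in L^p(\R^N)$.

\begin{theorem}\label{near}
For $1<p<\infty$ and $f\in L^p(\R^n)$ with compact support, $\|T_1^\varphi f\|_{L^p}\le C\|f\|_{L^p}$. In particular,
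\begin{equation}\label{B1}
\|D\B_1f\|_{L^p}\le CR\,\|f\|_{L^p}\qquad\mbox{for all } f\in L^p(\O).
\end{equation}
\end{theorem}

\begin{proof}
Our kernel $K$ is homogeneous of degree $-n$ in $\R^{n+1}$. It vanishes for $\lambda\le|x|$, and hence it is smooth away from the origin. Therefore
$$
\|\partial_j(K*\widetilde f)\|_{L^p(\R^{n+1})}\le C\|\widetilde f\|_{L^p(\R^{n+1})}\le C\|f\|_{L^p},
$$
and there is $\lambda\in(1,2)$ such that $\|\partial_j(K*\widetilde f)(\cdot,\lambda)\|_{L^p(\R^n)}\le C\|f\|_{L^p}$. By Lemma \ref{lift},
$$
\partial_j(K*\widetilde f)(\cdot,\lambda)=\Big(T_1^\varphi f+\int_{1/2}^bP_t^\psi f\,\frac{dt}t\Big)_\lambda .
$$
Since $1/2<b<3/4$, the last integral has norm at most $C\|f\|_{L^p}$ by (\ref{young}). This proves the first statement, and (\ref{B1}) follows from (\ref{split}).
\end{proof}

\section{Sharp dependence on the diameter and the volume}\label{s3}

We begin with the lower bound. For $g\in L^{p'}(\O)$ let
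$$
\|\nabla g\|_{-1,p'}=\sup\Big\{\int_\O g\,\dv\vv:\ \vv\in C_0^\infty(\O)^n,\ \|D\vv\|_{L^p}\le1\Big\}.
$$
The dual of $L^p_0(\O)$ is $L^{p'}(\O)/\R$ and $W_0^{1,p}(\O)$ is reflexive. So, by the Hahn--Banach theorem, $C_{div,p}(\O)$ is also the least constant for which
\begin{equation}\label{necas}
\inf_{\alpha\in\R}\|g-\alpha\|_{L^{p'}(\O)}\le C_{div,p}(\O)\,\|\nabla g\|_{-1,p'}\qquad\mbox{for all }g\in L^{p'}(\O).
\end{equation}

It is well known that long thin parts and narrow passages make this constant large (see \cite{D,CD}). Our example has both. Write $x=(x',x_n)$ and, for $2\le\ell\le m\le a$, consider the hourglass
$$
\O_{a,\ell,m}=\big\{x:\ |x_n|<a,\ \ |x'|<2+\max\{x_n/\ell,\,-x_n/m\}\big\}.
$$
It is the union of two convex sets containing $B$, and so it is star-shaped with respect to $B$. Moreover,
$$
R\sim a,\qquad\sigma\sim(a/\ell)^{n-1}.
$$
Hence every pair $(R/\rho,\sigma)$ allowed by (\ref{range}) is obtained, up to factors depending only on $n$, for some $a$ and $\ell$.

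\begin{lemma}\label{example}
Let $\O=\O_{a,\ell,m}$, with $m=a$ if $p<n'$ and $m=\ell$ if $p\ge n'$. There is a nonconstant Lipschitz function $g=g(x_n)$ on $\O$ such that $|x'|<3$ wherever $\nabla g\neq0$, and
\begin{equation}\label{test}
\inf_{\alpha\in\R}\|g-\alpha\|_{L^{p'}(\O)}\ge c\,\Lambda_p(\O)\|\nabla g\|_{L^{p'}(\O)}.
\end{equation}
Moreover, $\|\B\|_p\ge C_{div,p}(\O)\ge c\,\Lambda_p(\O)$.
\end{lemma}

\begin{proof}
Take $g=1$ for $x_n\le-m/2$, $g=0$ for $x_n\ge0$, and $g$ linear in between. Then $\|\nabla g\|_{L^{p'}(\O)}\le Cm^{-1/p}$. The sets $\{g=0\}$ and $\{g=1\}$ have measure at least $c\,a(a/m)^{n-1}$. Thus the quotient of $\inf_\alpha\|g-\alpha\|_{L^{p'}(\O)}$ by $\|\nabla g\|_{L^{p'}(\O)}$ is at least
$$
c\,a^{1/p'}(a/m)^{(n-1)/p'}m^{1/p}=c\,a\,(a/m)^{(n-1)(1-n'/p)}\sim\Lambda_p(\O).
$$
For $\vv\in C_0^\infty(\O)^n$, two integrations by parts give
$$
\int_\O g\,\dv\vv=-\int_\O g'(x_n)v_n=\int_\O x_1g'(x_n)\,\partial_1v_n .
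$$
So $\|\nabla g\|_{-1,p'}\le3\|\nabla g\|_{L^{p'}(\O)}$, and (\ref{necas}) gives the last statement.
\end{proof}

We turn to the upper bound for $T_2^\varphi$. The gain of a power of $R$ over (\ref{duran}) is due to the following fact: the volume of a star-shaped set cannot concentrate in a small ball far from the origin.

\begin{lemma}\label{geom}
For every ball $B'$ of radius $r\ge1$,
$$
\int_{\O\cap B'}\jp y^{p'}dy\le CR^{p'}\min\{r^n,\sigma r\}.
$$
\end{lemma}

\begin{proof}
The bound with $r^n$ is trivial. In polar coordinates $\O=\{\tau\theta:0\le\tau<r_0(\theta)\}$, and each ray from the origin meets $B'$ in an interval of length at most $2r$. Hence
$$
\int_{\O\cap B'}|y|\,dy\le2r\int_{S^{n-1}}r_0(\theta)^n\,d\theta=2nr|\O|.
$$
It follows that $\int_{\O\cap B'}\jp y\,dy\le(2n+1)r\sigma R$. Now use $\jp y^{p'}\le R^{p'-1}\jp y$.
\end{proof}

In the next two lemmas $f\in L^p(\O)$ and $F$ is a measurable function with $|F(y)|\le\jp y|f(y)|$. We write $s=1-t$ and
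$$
s_0=\min\{1/2,\ \sigma^{-1/(n-1)}\}.
$$

\begin{lemma}\label{far}
Let $\varphi\in C_0^\infty(B)$. For every $1<p<\infty$,
$$
\int_0^{s_0}\|P_{1-s}^\varphi F\|_{L^p}\,ds\le C\Lambda_p(\O)\|f\|_{L^p}.
$$
If $p\ne n'$, the same bound holds for the integral over $(0,1/2)$.
\end{lemma}

\begin{proof}
For $s\le1/2$ the kernel of $P_{1-s}^\varphi$ is bounded by $2^n\|\varphi\|_{L^\infty}$ and vanishes unless $|x-sy|<1$. This confines $y$ to a ball of radius $1/s$. By H\"older's inequality and Lemma \ref{geom},
$$
|P_{1-s}^\varphi F(x)|\le CR\min\{s^{-n},\sigma/s\}^{1/p'}\Big(\int_{|x-sy|<1}|f(y)|^p\,dy\Big)^{1/p}.
$$
Integrating the $p$-th power in $x$ we get
$$
\|P_{1-s}^\varphi F\|_{L^p}\le CR\min\{s^{-n},\sigma/s\}^{1/p'}\|f\|_{L^p}.
$$
Now
$$
\int_0^{s_0}(\sigma/s)^{1/p'}ds=p\,\sigma^{1/p'}s_0^{1/p}\le p\,\sigma^{1-n'/p},
$$
which is at most $C\Lambda_p(\O)/R$ for all $p$, because $\sigma\ge c_n$. On the other hand, $\int_{s_0}^{1/2}s^{-n/p'}ds$ is bounded by $C$ if $p<n'$, and by $C\sigma^{(n/p'-1)/(n-1)}=C\sigma^{1-n'/p}$ if $p>n'$.
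\end{proof}

When $p=n'$ this argument loses a factor $\log(2+\sigma)$. To do better we use that $\psi=\partial_j\varphi$ has integral zero. For such $\psi\in C_0^\infty$ the Littlewood--Paley inequality \cite[Chapter I, \S6.3]{S2} states that $(\int_0^\infty|\psi_\tau*G|^2d\tau/\tau)^{1/2}$ has $L^p$ norm at most $C\|G\|_{L^p}$. By Minkowski's inequality it implies
\begin{equation}\label{LP}
\int_0^\infty\|\psi_\tau*G\|_{L^p}^2\,\frac{d\tau}\tau\le C\|G\|_{L^p}^2,\qquad 1<p\le2.
\end{equation}

\begin{lemma}\label{critical}
If $p=n'$ and $L=\log(2+\sigma)$, then
$$
\Big\|\int_{s_0}^{1/2}|P_{1-s}^\psi F|\,ds\Big\|_{L^p}\le CR\,L^{\frac12-\frac1n}\|f\|_{L^p}.
$$
\end{lemma}

\begin{proof}
Decompose $F$ into its restrictions to the sets $\{r\le\jp y<2r\}$, where $r=1,2,4,\dots$ and $r\le R$. The piece $G$ corresponding to $r$ satisfies $\|G\|_{L^p}\le2r\|f\|_{L^p}$, and these values of $r$ add up to at most $2R$. So it is enough to prove
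\begin{equation}\label{annulus}
\Big\|\int_{s_0}^{1/2}|P_{1-s}^\psi G|\,ds\Big\|_{L^p}\le CL^{\frac12-\frac1n}\|G\|_{L^p}.
\end{equation}
Since $p'=n$, for $s\le 1/2$ we have
$$
\|P_{1-s}^\psi G\|_{L^p}\le\|\psi_{1-s}\|_{L^p}\|G\|_{L^1}\le Cr\|G\|_{L^p}.
$$
Hence the values $s\le2/r$ contribute at most $C\|G\|_{L^p}$.

It remains to consider $J=\{s\in(s_0,1/2):s>2/r\}$, which is empty unless $r>4$. For $s\in J$ the function $P_{1-s}^\psi G$ vanishes outside $\{sr/2\le|x|\le3sr\}$. Thus, for fixed $x$, the relevant values of $s$ form a set of $ds/s$-measure at most $\log6$, and H\"older's inequality gives
$$
\Big(\int_J|P_{1-s}^\psi G(x)|\,ds\Big)^p\le C\int_Js^p|P_{1-s}^\psi G(x)|^p\,\frac{ds}s.
$$
Let $\tau=(1-s)/s$. Then $P_{1-s}^\psi G=(\psi_\tau*G)_s$, and so $s\|P_{1-s}^\psi G\|_{L^p}=\|\psi_\tau*G\|_{L^p}$. We integrate in $x$ and apply H\"older's inequality again. Since $\int_Jds/s\le L$ and $ds/s\le|d\tau|/\tau$,
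$$
\Big\|\int_J|P_{1-s}^\psi G|\,ds\Big\|_{L^p}^p
\le C\int_J\|\psi_\tau*G\|_{L^p}^p\frac{ds}s
\le CL^{1-\frac p2}\Big(\int_0^\infty\|\psi_\tau*G\|_{L^p}^2\frac{d\tau}\tau\Big)^{\frac p2}.
$$
As $\frac1p-\frac12=\frac12-\frac1n$, (\ref{annulus}) follows from (\ref{LP}).
\end{proof}

\begin{theorem}\label{thmB}
Let $\O\subset\R^n$ be a domain of diameter $R$, star-shaped with respect to a ball of radius $\rho$, and let $1<p<\infty$. There is $C=C(n,p,\omega_0)$ such that
$$
\|\B\|_p\le C\,\frac R\rho\cdot
\begin{cases}
1&\mbox{if }p<n',\\[2pt]
\big(\log(2+\sigma)\big)^{\frac12-\frac1n}&\mbox{if }p=n',\\[2pt]
\sigma^{1-n'/p}&\mbox{if }p>n'.
\end{cases}
$$
In particular, for every $n\ge2$,
$$
\|\B\|_2\le C\,\frac R\rho\Big(\frac{|\O|}{R\rho^{n-1}}\Big)^{\frac{n-2}{2(n-1)}}\le C\Big(\frac R\rho\Big)^{n/2}.
$$
\end{theorem}

\begin{proof}
Since $R\le C\Lambda_p(\O)$, the part $\B_1$ is covered by (\ref{B1}). By (\ref{split}), each derivative of $\B_2f$ consists of two terms $T_2^\varphi F$ with $|F|\le\jp y|f|$, and
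$$
|T_2^\varphi F|\le2\int_0^{1/2}|P_{1-s}^\psi F|\,ds.
$$
Apply Lemma \ref{far} with $\psi$ in place of $\varphi$ and, if $p=n'$, Lemma \ref{critical}.
\end{proof}

\begin{remark}
For $p=2$ no theory of singular integrals is needed. In that case Theorem \ref{near} is proved in \cite{D} by means of Plancherel's identity, which also gives (\ref{LP}).
\end{remark}

\section{The critical exponent}\label{s4}

Theorem \ref{thmB} and Lemma \ref{example} match except when $p=n'$ and $n\ge3$. We will see that in this case the logarithm is needed for $\B$ but not for $C_{div,p}$.

For the best constant we prove (\ref{necas}) directly. Let $\gamma(x)=\inf\{\lambda>0:x/\lambda\in\O\}$ be the gauge of $\O$, so that $\lambda\O=\{\gamma<\lambda\}$. If $x/\lambda\in\O$ and $|e|<\delta$, then $(x+e)/(\lambda+\delta)$ is a convex combination of $x/\lambda$ and $e/\delta\in B$, and so it lies in $\O$. Hence $\gamma(x+e)\le\gamma(x)+|e|$. Since $\gamma$ is also homogeneous of degree one,
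\begin{equation}\label{gauge}
|\nabla\gamma|\le1,\qquad x\cdot\nabla\gamma=\gamma\qquad\mbox{a.e.}
\end{equation}

The next lemma rests on an integration by parts against a perturbation of $x/|x|^n$. Fields of this kind were used in $L^2$, for conjugate harmonic functions, by Payne \cite{P} and Zsupp\'an \cite{Z}, following \cite{HP}.

\begin{lemma}\label{rellich}
Let $n\ge3$ and $U=\frac32\O$. Assume that $h\in C^1(U)$ and $H\in C^1(U)^{n\times n}$ satisfy $\partial_ih=\sum_j\partial_jH_{ij}$ for all $i$, and that $\int_Bh=0$. Then
$$
\|h\|_{L^n(\O)}\le CRM,\qquad\mbox{where }M=\|H\|_{L^n(U)}+\|\nabla h\|_{L^n(U)}.
$$
\end{lemma}

\begin{proof}
Let $\chi=\min\{1,(4-3\gamma)_+\}$ and $\Sigma=\{1<\gamma<4/3\}$. The function $\chi$ is Lipschitz, equals one in $\O$ and has compact support in $U$. By (\ref{gauge}),
$$
|\nabla\chi|\le3\cdot\one_\Sigma,\qquad-x\cdot\nabla\chi\ge3\cdot\one_\Sigma\qquad\mbox{a.e.}
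$$
Consider the Lipschitz vector field
$$
X=\kappa(x)\,x,\qquad\kappa(x)=\jp x^{-n}+\jp x^{-n-1}-(2R)^{-n}.
$$
On the support of $\chi$ we have $\jp x\le4R/3$, and therefore
$$
\kappa\ge\tfrac12\jp x^{-n},\qquad|X|\le2\jp x^{1-n},\qquad|DX|\le C\jp x^{-n}.
$$
Moreover, $-\dv X$ equals $|x|^{-n-1}+n(2R)^{-n}$ for $|x|>1$, and $-2n+n(2R)^{-n}$ in $B$. Consequently $-\dv(\chi X)\ge W-(2n+1)\one_B$, where
$$
W=\one_\Sigma\jp x^{-n}+\chi\jp x^{-n-1}+\chi\,(2R)^{-n}.
$$

Put $I=\int|h|^nW$, which is finite, and $\ww=|h|^{n-2}h\,\chi X$, which is Lipschitz with compact support in $U$. The Poincar\'e inequality in $B$ gives $\int_B|h|^n\le CM^n$. Integrating by parts twice,
\begin{equation}\label{energy}
\begin{aligned}
I&\le CM^n-\int|h|^n\dv(\chi X)\\
&=CM^n+n\int\nabla h\cdot\ww=CM^n-n\int H:D\ww .
\end{aligned}
\end{equation}
By the product rule,
$$
|D\ww|\le C|h|^{n-1}\big(\one_\Sigma\jp x^{1-n}+\chi\jp x^{-n}\big)+C|h|^{n-2}|\nabla h|\,\chi\jp x^{1-n}.
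$$
Since $0\le\chi\le1$, $(n+1)\frac{n-1}n\le n$ and $(n+1)\frac{n-2}n\le n-1$, it follows that
$$
|D\ww|\le C\big(|h|^nW\big)^{\frac{n-1}n}+C|\nabla h|\big(|h|^nW\big)^{\frac{n-2}n}.
$$
Inserting this in (\ref{energy}) and using H\"older's inequality we obtain
$$
I\le C\big(M^n+MI^{\frac{n-1}n}+M^2I^{\frac{n-2}n}\big).
$$
Hence $I\le CM^n$. The lemma follows because $W\ge(2R)^{-n}$ in $\O$.
\end{proof}

\begin{theorem}\label{thmC}
Let $\O\subset\R^n$ be a domain of diameter $R$, star-shaped with respect to a ball of radius $\rho$. For every $1<p<\infty$ there is $C=C(n,p)$ such that
$$
C_{div,p}(\O)\le C\Lambda_p(\O).
$$
\end{theorem}

\begin{proof}
By Theorem \ref{thmB} we may assume $p=n'$ and $n\ge3$. Choose $\omega$ supported in $B(0,1/2)$. Let $g\in L^n(\O)$ and $\nu=\|\nabla g\|_{-1,n}$. By the Hahn--Banach theorem there is $A\in L^n(\O)^{n\times n}$ with $\|A\|_{L^n(\O)}\le\nu$ and $\partial_ig=\sum_j\partial_jA_{ij}$ in the sense of distributions in $\O$. For $y\in U=\frac32\O$ define
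$$
h(y)=\int g\Big(\frac{y+z}2\Big)\omega(z)\,dz,\qquad H(y)=\int A\Big(\frac{y+z}2\Big)\omega(z)\,dz.
$$
These are mollifications of $g(\cdot/2)$ and $A(\cdot/2)$, and $U+B(0,1/2)\subset2\O$. Hence $h$ and $H$ are smooth and $\partial_ih=\sum_j\partial_jH_{ij}$ in $U$. By Young's inequality the norms of $H$ and $DH$ in $L^n(U)$ are at most $C\nu$, and then so is that of $\nabla h$. If $\alpha$ is the average of $h$ over $B$, Lemma \ref{rellich} gives
\begin{equation}\label{hbound}
\|h-\alpha\|_{L^n(\O)}\le CR\nu .
\end{equation}

To estimate $g-h$, take $f\in C_0^\infty(\O)$. The field
$$
\B_1f(x)=\int_0^{1/2}\int\frac{z-x}{(1-t)^{n+1}}\,f\Big(\frac{x-tz}{1-t}\Big)\omega(z)\,dz\,dt
$$
is smooth. It is supported in the union of the segments joining the supports of $f$ and $\omega$, which is a compact subset of $\O$. For $\phi\in C^\infty(\R^n)$, (\ref{adjoint}) gives
$$
\int\B_1f\cdot\nabla\phi=\int_0^{1/2}\iint\frac{d}{dt}\,\phi((1-t)y+tz)\,\omega(z)f(y)\,dz\,dy\,dt
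=\int\phi\,(P_{1/2}^\omega f-f).
$$
That is, $\dv\B_1f=f-P_{1/2}^\omega f$. Using (\ref{adjoint}) again, and then (\ref{B1}),
$$
\int_\O(g-h)f=\int_\O g\,\dv\B_1f\le\nu\,\|D\B_1f\|_{L^{n'}}\le CR\nu\,\|f\|_{L^{n'}}.
$$
Thus $\|g-h\|_{L^n(\O)}\le CR\nu$. Together with (\ref{hbound}), this is (\ref{necas}) with constant $CR$.
\end{proof}

For $p=n'$ and $n\ge3$ the solution of (\ref{div}) has been obtained by duality, and we do not claim that it depends linearly on $f$. The next theorem shows that in general it cannot be Bogovskii's solution, whatever $\omega_0$ is.

\begin{theorem}\label{thmlog}
Let $n\ge3$, $2\le\ell\le a$ and $\O=\O_{a,\ell,\ell}$. There is $c=c(n)>0$ such that
$$
\|\B\|_{n'}\ge c\,\frac R\rho\,\big(\log(2+\sigma)\big)^{\frac12-\frac1n}.
$$
\end{theorem}

\begin{proof}
Let $p=n'$. If $a<8\ell$ the result is contained in Lemma \ref{example}. Otherwise, let $N\ge1$ be the largest integer with $2^{N+2}\ell\le a$, so that $N\sim\log(2+\sigma)$. For $1\le k\le N$ put $r_k=2^k\ell$ and
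$$
S=\{y:\ a/2<y_n<a,\ |y'|<y_n/\ell\},\qquad
S^k=\{y\in S:\ r_ky_1/y_n\in[0,1]+6\mathbb Z\}.
$$
In the variable $r_ky'/y_n$, each horizontal section of $S$ is the ball of radius $2^k$ centered at the origin. Hence $|S^k|\sim|S|\sim a^n\ell^{1-n}$. Let
$$
f^k(y)=\one_{S^k}(y)-\one_{S^k}(-y),\qquad\uu^k=\B f^k,\qquad E^k=\{x:\ r_k<x_n<2r_k\}.
$$
Then $f^k\in L^p_0(\O)$, and the slabs $E^k$ are disjoint and lie between $B$ and $S$.

By (\ref{bog}), if $x\in E^k$ and $\uu^k(x)\ne0$, then $x=(1-t)y+tz$ with $y\in S^k$, $z\in B$ and $0<t<1$. In that case $|x_1-x_ny_1/y_n|=t|z_1-z_ny_1/y_n|\le2$, and so
$$
r_kx_1/x_n\in[-2,3]+6\mathbb Z.
$$
Therefore, on each line of $E^k$ parallel to the $x_1$-axis, $\uu^k$ vanishes on a periodic family of intervals with period $6x_n/r_k\le12$. The one dimensional Poincar\'e inequality gives
$$
\|\uu^k\|_{L^p(E^k)}\le12\,\|D\uu^k\|_{L^p(E^k)}.
$$
Now test the equation $\dv\uu^k=f^k$ with $\min\{(x_n-r_k)_+,r_k\}$. Since $|E^k\cap\O|\le Cr_k^n\ell^{1-n}$, we get
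$$
r_k|S^k|=-\int_{E^k}u_n^k\le Cr_k\,\ell^{\frac{1-n}n}\|D\uu^k\|_{L^p(E^k)}.
$$
As $\ell^{(1-n)/n}\sim|S|^{1/n}/a$, this means that $\|D\uu^k\|_{L^p(E^k)}\ge c\,a|S|^{1/p}$.

Let $f=\sum_k\epsilon_kf^k$, and denote by $\mathbb E$ the average over all choices of signs $\epsilon_k=\pm1$. Since $p\le2$, we have $\mathbb E|f|^p\le(\mathbb E|f|^2)^{p/2}\le N^{p/2}$, and so $\mathbb E\|f\|_{L^p}^p\le2|S|N^{p/2}$. By Jensen's inequality, $\mathbb E|D\B f|^p\ge|D\uu^k|^p$ for each $k$. Hence
$$
cNa^p|S|\le\sum_k\|D\uu^k\|^p_{L^p(E^k)}\le\mathbb E\|D\B f\|_{L^p}^p\le2|S|N^{p/2}\,\|\B\|_p^p .
$$
Thus $\|\B\|_p\ge c\,aN^{\frac1p-\frac12}=c\,aN^{\frac12-\frac1n}$.
\end{proof}

\section{The sharp bound for the Korn inequality}\label{s5}

In the last two sections $1<q<\infty$, $p=q'$, and $g_\O$ is the average of $g$ over $\O$. Recall that $\|g-g_\O\|_{L^q(\O)}\le2\inf_\alpha\|g-\alpha\|_{L^q(\O)}$.

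Let $\ve(\vv)$ and $\mu(\vv)$ be the symmetric and skew symmetric parts of $D\vv$. We denote by $C_{K,q}(\O)$ the best constant in the second case of the Korn inequality,
$$
\|D\vv\|_{L^q(\O)}\le C_{K,q}(\O)\|\ve(\vv)\|_{L^q(\O)}\qquad\mbox{for }\vv\in W^{1,q}(\O)^n\mbox{ with }\int_\O\mu(\vv)=0.
$$
In \cite{D}, $C_{K,2}(\O)$ is bounded by the right hand side of (\ref{duran}). Kondratiev and Oleinik \cite{KO} had found the sharp dependence on $R/\rho$ for another version of the inequality in $L^2$. The following result gives the sharp joint dependence on the diameter and the volume for all $q$. The passage from the divergence to the Korn inequality is the standard one.

\begin{theorem}
If $\O\subset\R^n$ is a bounded domain, star-shaped with respect to a ball, then $C_{K,q}(\O)\le C\Lambda_{q'}(\O)$. For the domains of Lemma \ref{example} with $p=q'$ we have $C_{K,q}(\O)\ge c\,\Lambda_{q'}(\O)$. The constants depend only on $n$ and $q$.
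\end{theorem}

\begin{proof}
The identity $\partial_k\mu_{ij}=\partial_j\ve_{ik}-\partial_i\ve_{jk}$ shows that
$$
\|\nabla\mu_{ij}(\vv)\|_{-1,q}\le C\|\ve(\vv)\|_{L^q(\O)}.
$$
The upper bound then follows from (\ref{necas}) and Theorem \ref{thmC}.

For the lower bound, take $g$ as in Lemma \ref{example}, a primitive $\eta(x_n)$ of $g-g_\O$, and
$$
\vv=\big(\eta(x_n),0,\dots,0,-x_1\eta'(x_n)\big).
$$
The only nonzero entries of $\mu(\vv)$ are $\pm(g-g_\O)$, and the only one of $\ve(\vv)$ is $-x_1g'(x_n)$. So $\int_\O\mu(\vv)=0$ and $|\ve(\vv)|\le3|\nabla g|$, and we conclude by (\ref{test}).
\end{proof}

\section{The sharp bound for the improved Poincar\'e inequality}\label{s6}

Let $d(x)$ be the distance from $x$ to $\partial\O$, and let $C_{iP,q}(\O)$ be the best constant in
$$
\|g-g_\O\|_{L^q(\O)}\le C_{iP,q}(\O)\|d\,\nabla g\|_{L^q(\O)},\qquad g\in W^{1,q}(\O).
$$
In \cite{D} this constant is estimated for $q=n=2$ by combining (\ref{duran}) with a Hardy inequality for planar domains. In general we can use instead the one dimensional Hardy inequality along rays. Observe that
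\begin{equation}\label{dist}
d((1-t)y+tz)\ge t/2\qquad\mbox{for }y\in\overline\O,\ |z|\le1/2,\ 0<t<1.
\end{equation}
Indeed, $(1-t)y+tB(z,1/2)\subset\O$ if $y\in\O$, and the general case follows by continuity.

\begin{lemma}\label{rays}
If $|z|\le1/2$ and $\Phi\ge0$ is measurable, then
$$
\int_\O\Big(\int_0^{1/2}\Phi((1-t)y+tz)\,dt\Big)^qdy\le C\int_\O(d\,\Phi)^q.
$$
\end{lemma}

\begin{proof}
We use polar coordinates centered at $z$. On the ray which leaves $\O$ at the point $b\in\partial\O$, put $\phi(\tau)=\Phi(z+\tau(b-z))$ for $0<\tau<1$. By (\ref{dist}), $d\ge(1-\tau)/2$ at the corresponding point. So it suffices to show that
$$
\int_0^1\Big(\int_{1/2}^1\phi(s\tau)\,ds\Big)^q\tau^{n-1}d\tau\le C\int_0^1(1-\tau)^q\phi(\tau)^q\,\tau^{n-1}d\tau.
$$
For the part $\tau<1/2$ this follows from Minkowski's inequality. For $\tau>1/2$ the inner integral is at most $2\int_{1/4}^\tau\phi$, and we apply Hardy's inequality in the form
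$$
\int_{1/4}^1\Big(\int_{1/4}^\tau\phi\Big)^qd\tau\le q^q\int_{1/4}^1(1-\tau)^q\phi(\tau)^q\,d\tau .
$$
This proves the lemma.
\end{proof}

\begin{theorem}
Assume that $q\ne n$ or $q=n=2$. If $\O\subset\R^n$ is a bounded domain, star-shaped with respect to a ball, then $C_{iP,q}(\O)\le C\Lambda_{q'}(\O)$. For the domains of Lemma \ref{example} with $p=q'$ we have $C_{iP,q}(\O)\ge c\,\Lambda_{q'}(\O)$. The constants depend only on $n$ and $q$.
\end{theorem}

\begin{proof}
The lower bound follows from (\ref{test}), since in that example $d\le3$ wherever $\nabla g\ne0$.

Let $q\ne n$, and choose $\omega\ge0$ supported in $B(0,1/2)$. By density we may assume that $g$ is smooth in $\O$. Then
$$
\Big|g(y)-\int g\,\omega\Big|\le2\jp y\int_0^1\int|\nabla g|((1-t)y+tz)\,\omega(z)\,dz\,dt=I_1(y)+I_2(y),
$$
where $I_1$ corresponds to $t<1/2$ and $I_2$ to $t>1/2$. By Lemma \ref{rays} and Minkowski's inequality, $\|I_1\|_{L^q(\O)}\le CR\|d\,\nabla g\|_{L^q(\O)}$. In $I_2$ the gradient is evaluated at points where $d\ge1/4$, by (\ref{dist}). So, for $0\le f\in L^p(\O)$, (\ref{adjoint}) and Lemma \ref{far} give
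$$
\int_\O I_2f\le8\int_{1/2}^1\int_\O d\,|\nabla g|\,P_t^\omega(\jp yf)\,dx\,dt\le C\Lambda_p(\O)\|d\,\nabla g\|_{L^q(\O)}\|f\|_{L^p(\O)}.
$$
This proves the upper bound for $q\ne n$.

For $q=n=2$ we argue as in \cite[Section 5]{D}. In a simply connected planar domain, $\|\vv/d\|_{L^2}\le4\|D\vv\|_{L^2}$ for all $\vv\in C_0^\infty(\O)^2$ (see \cite{A}). Hence $\|\nabla g\|_{-1,2}\le4\|d\,\nabla g\|_{L^2(\O)}$, and the result follows from (\ref{necas}) and Theorem \ref{thmC} (or from \cite{CD}).
\end{proof}

In particular, the largest possible order of $C_{iP,2}(\O)$ in terms of $R/\rho$ is $(R/\rho)^{n/2}$ in every dimension. We have not determined the sharp bound for $C_{iP,n}(\O)$ when $n\ge3$.

\end{document}
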